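\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{referthmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Multilinear Fourier integral operators]
{Multilinear Fourier integral operators with general phase functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Multilinear Fourier integral operators, bilinear oscillatory Fourier multipliers, critical order}

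\subjclass[2020]{35S30, 42B15, 42B20}

\begin{abstract}
For multilinear Fourier integral operators whose phase is only jointly homogeneous in the frequency variables, the critical order for boundedness on products of Hardy and Lebesgue spaces is determined for all exponents. Under the H\"older relation this order is attained in the bilinear case and for Banach targets, but not in general. The critical order of the corresponding bilinear Fourier multipliers is also found.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In all that follows, $n\ge2$ and $N\ge2$ are integers and $d=nN$.

A linear Fourier integral operator of order $m$ has the form
\[
Tf(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{i\Phi(x,\xi)}\sigma(x,\xi)\widehat f(\xi)\,d\xi .
\]
Here $\sigma\in S^m_{1,0}$ has compact support in $x$, and $\Phi$ is real, smooth for $\xi\ne0$, and homogeneous of degree one in $\xi$, with $\det\partial_x\partial_\xi\Phi\neq0$. Write $X_r=L^r$ for $0<r<\infty$ and $X_\infty=BMO$. The model for our results is the following theorem.

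\begin{referthmA}[Seeger--Sogge--Stein \cite{SSS}]
Let $1\le p\le\infty$. All linear Fourier integral operators of order $m$ are bounded from $H^p$ to $X_p$ if and only if $m\le-(n-1)|1/p-1/2|$.
\end{referthmA}

We write $H^p$ and $h^p$ for the Hardy space and the local Hardy space. Thus $H^p\hookrightarrow h^p$, and both spaces are $L^p$ when $1<p\le\infty$; see \cite{Stein,Goldberg}.

We turn to the multilinear case. With $\Xi=(\xi_1,\dots,\xi_N)\in(\R^n)^N=\R^d$, set
\begin{equation}\label{defT}
T(f_1,\dots,f_N)(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{i\Phi(x,\Xi)}\sigma(x,\Xi)\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\Xi .
\end{equation}
Boundedness of $T$ will mean that the corresponding inequality holds for the Schwartz functions in the spaces concerned.

\begin{defn}\label{def_FIO}
We call \eqref{defT} an \emph{$N$-linear Fourier integral operator of order $m$} if the following hold.
\begin{enumerate}
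\item $\Phi$ is real, smooth on $\R^n\times(\R^d\setminus\{0\})$, and $\Phi(x,t\Xi)=t\Phi(x,\Xi)$ for $t>0$.
\item $\sigma$ is smooth and $|\partial_x^{\alpha'}\partial_\Xi^\alpha\sigma(x,\Xi)|\le C_{\alpha,\alpha'}(1+|\Xi|)^{m-|\alpha|}$ for all $\alpha,\alpha'$.
\item The points $(x,\Xi/|\Xi|)$ with $\Xi\neq0$ and $\sigma(x,\Xi)\ne0$ lie in a compact set on which $\det\partial_x\partial_{\xi_j}\Phi\ne0$ for $j=1,\dots,N$.
\end{enumerate}
\end{defn}

Bilinear operators with jointly homogeneous phases were introduced by Grafakos and Peloso \cite{GP}. They obtained the $L^1\times L^\infty\to L^1$ estimate for $m<-n+1/2$, together with further results under other hypotheses on the phase and the symbol. Later work has concentrated on phases that split into functions of one frequency each. The phases $\Phi_1(x,\xi)+\Phi_2(x,\eta)$ are treated in \cite{RS,RRS,KMT1,KMT2,CMO}. The phases
\begin{equation}\label{split}
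x\cdot(\xi_1+\dots+\xi_N)+\phi_0(\xi_1+\dots+\xi_N)+\phi_1(\xi_1)+\dots+\phi_N(\xi_N)
\end{equation}
are treated in \cite{RRS2,BRRS}, and \cite[Section 1.2]{BRRS} presents them as a step towards more general ones. Kato, Miyachi, Shida, and Tomita \cite{KMST}, whose paper is the starting point of this one, improved the order of \cite{BRRS} for the multipliers $e^{i(|\xi|^s+|\eta|^s)}\sigma(\xi,\eta)$ and proved sharpness for some exponents. They added the factor $e^{i|\xi+\eta|^s}$ in \cite{KMST1,KMST2}. These works use the splitting to express the operator through linear ones.

The aim of this paper is to find the analogue of Theorem A with no splitting assumption. Given $0<p_1,\dots,p_N,r\le\infty$, put
\[
b_0=\frac12-\frac1r,\qquad b_j=\frac1{p_j}-\frac12\quad(1\le j\le N),\qquad
B_+=\sum_{j=0}^N(b_j)_+,\qquad B_-=\sum_{j=1}^N(b_j)_-,
\]
where $t_\pm=\max\{\pm t,0\}$. Note that $b_0$ enters $B_+$ but not $B_-$. Define
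\[
m_c=-\frac{n(N-1)}2-nB_++\min\Big\{B_+,\,B_-,\,\frac12\Big\}.
\]
Our main result is the following.

\begin{thm}\label{thm_main}
Let $0<p_1,\dots,p_N,r\le\infty$, and let $T$ be an $N$-linear Fourier integral operator of order $m$.
\begin{enumerate}
\item If $m<m_c$, then $T$ is bounded from $h^{p_1}\times\dots\times h^{p_N}$ to $L^r$.
\item Let $1/r=1/p_1+\dots+1/p_N$, and suppose that $N=2$ or $r\ge1$. If $m=m_c$, then $T$ is bounded from $h^{p_1}\times\dots\times h^{p_N}$ to $X_r$.
\end{enumerate}
\end{thm}

The number $m_c$ cannot be raised for any choice of exponents, and the condition ``$N=2$ or $r\ge1$'' cannot be dropped.

\begin{thm}\label{thm_nec}
\begin{enumerate}
\item Let $0<p_1,\dots,p_N,r\le\infty$. If all $N$-linear Fourier integral operators of order $m$ are bounded from $H^{p_1}\times\dots\times H^{p_N}$ to $X_r$, then $m\le m_c$.
\item For $N=3$ and $(p_1,p_2,p_3,r)=(1,2,\infty,2/3)$, there is an operator of order $m_c$ that is not bounded from $H^1\times L^2\times L^\infty$ to $L^{2/3}$.
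\end{enumerate}
\end{thm}

If $1/r=\sum1/p_j\le1$, then $m_c=-n(N-1)/2-(n-1)B_+$. Setting $N=1$ in this expression returns the order in Theorem A. In the bilinear case, write $(p,q)=(p_1,p_2)$, let $1/r=1/p+1/q$, and put
\[
\mu=\max\Big\{\frac12,\ \frac1p,\ \frac1q,\ 1-\frac1r,\ \frac1r-\frac12\Big\}=\frac12+B_+,
\qquad m_*=-(n-1)\mu-\frac12 .
\]
The two theorems then say that, for $0<p,q\le\infty$, \emph{all bilinear Fourier integral operators of order $m$ map $H^p\times H^q$ to $X_r$ if and only if}
\begin{equation}\label{bilinear}
m\le m_*-\Big(\frac1r-1\Big)_+ .
\end{equation}
For example, the critical order is $-n/2$ when $p,q\ge2\ge r$. At $(p,q)=(1,\infty)$, the order $-n+1/2$ of \cite{GP} is both attained and optimal.

The last term in \eqref{bilinear} is caused by variable coefficients. It is absent for Fourier multipliers, in contrast with Theorem A, where multipliers already give the worst case.

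\begin{thm}\label{thm_mult}
Let $1\le p,q\le\infty$ and $1/r=1/p+1/q$. Consider the bilinear Fourier multipliers $e^{i\phi(\xi,\eta)}\sigma(\xi,\eta)$, where $\sigma\in S^m_{1,0}(\R^{2n})$ and $\phi$ is real, smooth on $\R^{2n}\setminus\{0\}$, and homogeneous of degree one. All of them are bounded from $H^p\times H^q$ to $X_r$ if $m<m_*$, and also if $m=m_*$ and $r\ge1$. If $m>m_*$, some of them are not.
\end{thm}

For phases of degree $s\ne1$, the same question reduces by scaling to a theorem of Miyachi and Tomita; see Remark \ref{rem_s}. We do not know whether $m=m_*$ is allowed in Theorem \ref{thm_mult} when $r<1$. Our sharpness statements refer to whole classes of operators. Particular phases can behave better, as the split ones do, and our results do not replace those cited above.

For $r\ge1$, Theorem \ref{thm_main} (2) is proved by adapting the method of \cite{SSS}. Its sharpness rests on a phase of the form \eqref{split} that is homogeneous although its summands are not. Theorem \ref{thm_main} (1) needs a further fact: at frequency $\lambda$, the kernel of $T$ is concentrated on $O(\lambda^\eps)$ short intervals of each transversal line, whatever its caustics are. Theorem \ref{thm_mult} also uses a quantitative form of Sard's theorem.

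Section \ref{kernels} contains the basic kernel estimates, and Section \ref{lemmas} contains the two tools just mentioned. Theorem \ref{thm_main} is proved in Section \ref{prf_main}, and the positive part of Theorem \ref{thm_mult} in Section \ref{prf_mult}. All counterexamples are given in Section \ref{necessary}.

\begin{notation}
On each Euclidean space we fix a smooth radial function $\varphi$ with $\varphi=1$ on $\{|\xi|\le1\}$ and $\varphi=0$ on $\{|\xi|\ge2\}$. We set $\psi=\varphi-\varphi(2\,\cdot)$, $\varphi_k=\varphi(2^{-k}\cdot)$, $\psi_0=\varphi$, and $\psi_k=\psi(2^{-k}\cdot)$ for $k\ge1$. The letter $A$ stands for an arbitrarily large number and $\eps$ for an arbitrarily small positive one. Implicit constants may depend on them. We write $\|\cdot\|_p$ for the $L^p$ norm.

An \emph{$h^1$-atom} is a function $f$ supported in a ball of radius $\rho\le1$, with $|f|\le\rho^{-n}$, and with $\int f=0$ if $\rho<1$. We use the atomic decomposition of $h^1$ and the duality $(h^1)^*=bmo\hookrightarrow BMO$ from \cite{Goldberg}. We also use Jawerth's embedding \cite{Jawerth}:
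\begin{equation}\label{jawerth}
\Big(\sum_{k\ge0}\big(2^{-kn(1/p-1/q)}\|\psi_k(D)f\|_q\big)^p\Big)^{1/p}\lesssim\|f\|_{h^p},\qquad0<p<q\le\infty .
\end{equation}
Summing a geometric series shows that $\psi_k$ may be replaced by $\varphi_k$ here.
\end{notation}

\section{Estimates for the kernels}\label{kernels}

The part of $T$ with symbol $\sigma(x,\Xi)\varphi(\Xi)$ is harmless. Indeed, $\partial_\Xi^\alpha(e^{i\Phi}-1)=O(|\Xi|^{1-|\alpha|})$ for $|\Xi|\le2$, so a dyadic decomposition around $\Xi=0$ bounds its kernel by $C(1+|Y|)^{-d-1}$, where $Y=(y_1,\dots,y_N)$. This part is therefore supported in a fixed compact set and bounded by $C\prod\|\varphi_1(D)f_j\|_\infty\lesssim\prod\|f_j\|_{h^{p_j}}$. We discard it.

By a finite partition of unity, we may assume that $(x,\Xi/|\Xi|)\in\calB\times\calC$ on the support of $\sigma$, where $\calB$ is a small ball and $\calC\subset S^{d-1}$ is a small cap. We take them so small that the following hold for some $c>0$ and each $i=1,\dots,N$.
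\begin{itemize}
\item[(a)] $|\nabla_{\xi_i}\Phi(x,\omega)-\nabla_{\xi_i}\Phi(x',\omega)|\ge c|x-x'|$ for $x,x'\in\calB$ and $\omega\in\calC$.
\item[(b)] One fixed component of the vector $\big(\nabla_x\Phi(x,\omega),(\omega_j)_{j\ne i}\big)$ has modulus at least $c$ on $\calB\times\calC$.
\end{itemize}
Condition (b) can be arranged because the vector does not vanish: if $\omega_j=0$ for all $j\ne i$, Euler's identity gives $\nabla_x\Phi=(\partial_x\partial_{\xi_i}\Phi)\,\omega_i\ne0$.

Write $T=\sum_{k\ge1}2^{km}T_k$, where $T_k$ has the symbol $a_k=2^{-km}\sigma(x,\Xi)\psi_k(\Xi)$. We always put $\lambda=2^k$, so that $|\partial_x^{\alpha'}\partial_\Xi^\alpha a_k|\lesssim\lambda^{-|\alpha|}$. We may suppose the sum finite, as no bound will depend on the number of terms. The kernel of $T_k$ is
\[
K_k(x,Y)=\frac1{(2\pi)^d}\int e^{i(\Phi(x,\Xi)-Y\cdot\Xi)}a_k(x,\Xi)\,d\Xi .
\]
It is convenient to write $y_0=x$ and $Y^{(i)}=(y_j)_{0\le j\le N,\,j\ne i}\in\R^d$. We define
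\[
\Lambda_k(f_0,\dots,f_N)=\int f_0\,T_k(f_1,\dots,f_N)\,dx,\qquad
R_{i,k}f(Y^{(i)})=\int K_k(x,Y)f(y_i)\,dy_i .
\]

\begin{lem}\label{lem_L2}
For $1\le i\le N$, uniformly in $k$ and in $(\xi_j)_{j\ne i}$,
\begin{equation}\label{hormander}
\Big\|\int e^{i\Phi(x,\Xi)}a_k(x,\Xi)F(\xi_i)\,d\xi_i\Big\|_{L^2_x}\lesssim\|F\|_2 .
\end{equation}
Moreover, for $0\le i\le N$,
\begin{equation}\label{L2}
\|R_{i,k}f\|_2\lesssim\lambda^{\frac{d-n}2}\|f\|_2,\qquad\text{and hence}\qquad
|\Lambda_k|\lesssim\lambda^{\frac{d-n}2}\prod_{j=0}^N\|f_j\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Compose the operator in \eqref{hormander} with its adjoint. By (a) and integration by parts in $\xi_i$, the resulting kernel is $O(\lambda^n(1+\lambda|x-x'|)^{-n-1})$. This proves \eqref{hormander}.

For $i\ge1$, we get \eqref{L2} from Plancherel's theorem in the variables $y_j$, $j\ne0,i$, and from \eqref{hormander}, since the dual variables range over a set of measure $O(\lambda^{d-n})$. For $i=0$ we estimate the transpose. With $\Xi'=(\xi_2,\dots,\xi_N)$,
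\[
\Big\|\int K_k(x,Y)F(Y)\,dY\Big\|_{L^2_x}\lesssim\int_{|\Xi'|\le2\lambda}\|\widehat F(\cdot,\Xi')\|_2\,d\Xi'\lesssim\lambda^{\frac{d-n}2}\|F\|_2 .\qedhere
\]
\end{proof}

For $\omega\in\calC$, put
\[
\Delta(x,Y,\omega)=|\nabla_\Xi\Phi(x,\omega)-Y|^2+|\Phi(x,\omega)-Y\cdot\omega| .
\]
If $x,x'$ stay in a bounded set and $|Y-Y'|\le1$, Taylor's formula gives
\begin{equation}\label{quasi}
\Delta(x',Y',\omega')\lesssim\Delta(x,Y,\omega)+|x-x'|+|Y-Y'|+|\omega-\omega'|^2 .
\end{equation}
The next lemma is the second dyadic decomposition of \cite{SSS}, carried out in $\R^d$. It uses neither (a) nor (b).

\begin{lem}\label{lem_plate}
We have
\[
|K_k(x,Y)|+\lambda^{-1}|\nabla_{x,Y}K_k(x,Y)|\lesssim\lambda^d\,\one_{\calB}(x)\int_{\calC}\big(1+\lambda\Delta(x,Y,\omega)\big)^{-A}d\omega .
\]
\end{lem}

\begin{proof}
Let $\{\omega_\nu\}$ be a maximal $\lambda^{-1/2}$-separated subset of $\calC$, and let $\{\chi_\nu\}$ be an associated homogeneous partition of unity. The function
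\[
e^{i(\Phi(x,\Xi)-\nabla_\Xi\Phi(x,\omega_\nu)\cdot\Xi)}a_k(x,\Xi)\chi_\nu(\Xi)
\]
is supported in a set of measure $O(\lambda^{(d+1)/2})$. Each $\Xi$-derivative of it gains $\lambda^{-1/2}$, and each derivative in the direction $\omega_\nu$ gains $\lambda^{-1}$; see \cite[Chapter IX, Section 4]{Stein}. By integration by parts and Euler's identity, the corresponding piece of $K_k$ is $O(\lambda^{(d+1)/2}(1+\lambda\Delta(x,Y,\omega_\nu))^{-A})$. By \eqref{quasi}, we may replace $\omega_\nu$ here by any $\omega\in\calC$ with $|\omega-\omega_\nu|\le\lambda^{-1/2}$. We average over such $\omega$ and sum in $\nu$. Finally, $\lambda^{-1}\nabla K_k$ has the same form as $K_k$.
\end{proof}

In particular, there is $R>0$ such that
\begin{equation}\label{tail}
|K_k(x,Y)|\lesssim\lambda^{-A}\one_\calB(x)(1+|Y|)^{-A},\qquad|Y|\ge R .
\end{equation}

\begin{rem}\label{rem_local}
Suppose that $T$ or $T_k$ maps $L^{q_1}\times\dots\times L^{q_N}$ to $L^q$ with a bound $C_0\ge1$, where $q_j\ge1$. Then it has a bound $O(C_0)$ when some of the $q_j$ are increased and $q$ is decreased. To see this, cut the functions concerned at $|y_j|=R$, and use H\"older's inequality and \eqref{tail}. The same applies if one of the unchanged spaces is $h^1$.
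\end{rem}

\begin{prop}\label{prop_L1}
For $0\le i\le N$,
\[
\|R_{i,k}f\|_1\lesssim\lambda^{\frac{d-1}2}\|f\|_1
\qquad\text{and}\qquad
\sum_{k\ge1}2^{-k\frac{d-1}2}\|R_{i,k}f\|_1\lesssim\|f\|_{h^1}.
\]
\end{prop}

\begin{proof}
We claim that, for fixed $y_i$ and $\omega\in\calC$,
\begin{equation}\label{measure}
\big|\{Y^{(i)}:\Delta(x,Y,\omega)\le t\}\big|\lesssim t^{\frac{d+1}2},\qquad t>0,
\end{equation}
where $x$ is restricted to $\calB$ if $i\ge1$. For $i=0$ the set lies in a box with one side $2t$ and $d-1$ sides $2t^{1/2}$. For $i\ge1$ it has diameter $O(t^{1/2})$ by (a). By (b), it meets every line parallel to a certain coordinate axis in a set of length $O(t)$. This proves \eqref{measure}. With Lemma \ref{lem_plate} we obtain
\begin{equation}\label{KL1}
\sup_{y_i}\int\big(|K_k|+\lambda^{-1}|\nabla K_k|\big)\,dY^{(i)}\lesssim\lambda^{\frac{d-1}2},
\end{equation}
and the first assertion follows.

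For the second, let $f$ be an $h^1$-atom supported in the ball with center $\bar y$ and radius $\rho$. It suffices to show that
\begin{equation}\label{atom}
\lambda^{-\frac{d-1}2}\|R_{i,k}f\|_1\lesssim\min\{\lambda\rho,(\lambda\rho)^{-1/2}\}.
\end{equation}
If $\lambda\rho\le1$, then $\int f=0$, and \eqref{atom} follows from the gradient bound in \eqref{KL1}.

Let $\lambda\rho>1$. Let $E$ be the set of $Y^{(i)}$ for which there are $y_i$ and $\omega\in\calC$ with $|y_i-\bar y|\le\rho$, $x\in\calB$, and $\Delta(x,Y,\omega)\le\rho$. By \eqref{quasi}, we still have $\Delta\lesssim\rho$ after moving $y_i$ to $\bar y$ and $\omega$ to the nearest point of a $\rho^{1/2}$-net in $\calC$. Hence \eqref{measure} gives $|E|\lesssim\rho^{-(d-1)/2}\rho^{(d+1)/2}=\rho$. By \eqref{L2},
\[
\|R_{i,k}f\|_{L^1(E)}\lesssim\rho^{\frac12}\lambda^{\frac{d-n}2}\rho^{-\frac n2}=\lambda^{\frac{d-1}2}(\lambda\rho)^{-\frac{n-1}2}.
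\]
Outside $E$ we have $(1+\lambda\Delta)^{-A}\le(\lambda\rho)^{-1}(1+\lambda\Delta)^{1-A}$ in Lemma \ref{lem_plate}. The proof of \eqref{KL1} then gives $\|R_{i,k}f\|_{L^1(E^c)}\lesssim\lambda^{(d-1)/2}(\lambda\rho)^{-1}$. Since $n\ge2$, we obtain \eqref{atom}.
\end{proof}

\section{Lemmas}\label{lemmas}

In this section we approximate smooth functions by polynomials and apply finiteness theorems that are uniform in the coefficients. We use the following known facts. The word \emph{definable} refers to the structure $\R_{\mathrm{an},\exp}$, which contains all semialgebraic sets and is o-minimal \cite{DMM}.
\begin{itemize}
\item[(F1)] If $E\subset\R^a\times\R^l$ is semialgebraic and its fibers $E_c$, $c\in\R^a$, are bounded, then the Lebesgue measure $|E_c|$ is a definable function of $c$ (\cite{CLR}; see also \cite[Theorem 1.3]{CM}).
\item[(F2)] Let $\{V_c\}$ be a definable family of real functions on subsets of $\R$, and let $M\in\N$. Then the domain of $V_c$ splits into points and open intervals, whose number is bounded independently of $c$, so that on each interval $V_c$ is $C^M$ and each of $V_c',\dots,V_c^{(M)}$ has constant sign, possibly zero \cite[Chapters 3 and 7]{vdD}.
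\item[(F3)] From each set of a definable family of nonempty sets one can choose a point that depends definably on the parameter \cite[Chapter 6]{vdD}.
\end{itemize}

\subsection{A reverse H\"older inequality}

The idea of applying (F1) to the sublevel sets of a phase comes from Basu, Guo, Zhang, and Zorin-Kranich \cite{BGZZ}. They use it to bound the size of an oscillatory integral. We use it to bound the set where such an integral is not negligible.

\begin{lem}\label{lem_RH}
Let $P\in C^\infty(\R^l)$ be real with bounded derivatives, and let $a(\tau,v)$ be smooth and supported in $\{1/2\le\tau\le2,\ |v|\le4\}$. For $\lambda\ge2$, set
\[
F(t)=\iint e^{i\tau(\lambda P(v)-t)}a(\tau,v)\,d\tau\,dv,\qquad t\in\R .
\]
Then $\|F\|_1\le C(\lambda^\eps\|F\|_2+\lambda^{-A})$, where $C$ depends only on $l$, $\eps$, $A$, and bounds for finitely many derivatives of $P$ and $a$.
\end{lem}

\begin{proof}
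Put $\check a(s,v)=\int e^{i\tau s}a(\tau,v)\,d\tau$, so that $F(t)=\int\check a(\lambda P(v)-t,v)\,dv$. The functions $\partial_v^\alpha\check a(\cdot,v)$ are Schwartz functions, uniformly in $v$, and all their moments vanish.

Cover $\{|v|\le4\}$ by $O(\lambda^\eps)$ nonoverlapping cubes $v_0+h[0,1]^l$ with $h=\lambda^{-\eps/l}$. On each cube, replace $P$ and $\check a(s,\cdot)$ by their Taylor polynomials of degree $J$ at $v_0$. This changes $F$ by $O(\lambda h^{J+1})$ in $L^1(\R)$, which is $O(\lambda^{-A})$ for a suitable $J=J(l,\eps,A)$. What remains is a sum of $O(\lambda^\eps)$ functions of the form
\[
F_0(t)=\int_{[0,1]^l}\gamma(\Pi(u)-t)\,u^\alpha\,du=-\int_\R\gamma'(s-t)V(s)\,ds,\qquad
V(s)=\int_{[0,1]^l\cap\{\Pi\le s\}}u^\alpha\,du .
\]
Here $|\alpha|\le J$, $\Pi$ is a real polynomial of degree at most $J$, and $\gamma$ lies in a bounded set of Schwartz functions with vanishing moments.

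We have $0\le V\le1$, and $V(s)$ is the measure of the set
\[
\{(u,z)\in[0,1]^{l+1}:\Pi(u)\le s,\ z\le u^\alpha\}.
\]
By (F1), it is a definable function of $s$ and the coefficients of $\Pi$. Fix $M\in\N$. By (F2), there is a nonempty set $Z\subset\R$ of at most $C(l,J,M)$ points such that $V$ is $C^{M+1}$ and $|V'|,\dots,|V^{(M)}|$ are monotone on each component of $\R\setminus Z$.

Let $\rho=\dist(t,Z)>0$ and $1\le j\le M$. Then $|V^{(j)}|\ge|V^{(j)}(t)|$ on an interval of length $\rho/2$ with endpoint $t$. Taking a $j$th difference of $V$ over this interval, we get $|V^{(j)}(t)|\lesssim\rho^{-j}$. Consequently $V(s)$ differs from its Taylor polynomial of degree $M-1$ at $t$ by $O((|s-t|/\rho)^M)$ for all $s\in\R$. This is Taylor's formula if $|s-t|\le\rho/2$, and it holds term by term otherwise. Since $\gamma'$ annihilates polynomials,
\[
|F_0(t)|\lesssim\dist(t,Z)^{-M}.
\]
Let $E$ be the $\lambda^\eps$-neighborhood of the union of all the sets $Z$. Then $|E|\lesssim\lambda^{2\eps}$, and $\|F\|_{L^1(E^c)}\lesssim\lambda^{-A}$ if $M$ is large. The Cauchy--Schwarz inequality on $E$ completes the proof.
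\end{proof}

Proposition \ref{prop_L1} bounds $\Lambda_k$ when one function is in $L^1$ and all the others are in $L^\infty$. We now show that, up to a factor $\lambda^\eps$, a single bounded input is enough.

\begin{prop}\label{prop_key}
Let $0\le i\le N$, $1\le j\le N$, and $i\ne j$. Then
\[
|\Lambda_k(f_0,\dots,f_N)|\lesssim\lambda^{\frac{d-1}2+\eps}\|f_i\|_1\|f_j\|_\infty\prod_{h\ne i,j}\|f_h\|_2 .
\]
\end{prop}

\begin{proof}
By \eqref{tail}, we may restrict the kernel to $x\in\calB$ and $|Y|\le R$. Fix $y_i$. Let $t$ be the first coordinate of $y_j$, and write $Y^{(i)}=(t,z)$. By H\"older's inequality, it suffices to prove that, on this bounded region,
\begin{equation}\label{mixed}
\big\|\,\|K_k\|_{L^1_t}\big\|_{L^2_z}\lesssim\lambda^{\frac{d-1}2+\eps}.
\end{equation}

Order the coordinates so that $Y=(t,Y'')$ and $\Xi=(\theta,\Xi'')$. Insert the partition $1=\sum_{l=0}^{k+1}\psi_l(\theta)$ into the symbol, and separate the two signs of $\theta$ when $l\ge1$. This splits $K_k$ into $O(k)$ pieces. Let $K$ be a piece with index $l$. Then
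\begin{equation}\label{pieceL2}
\|K\|_{L^2(Y^{(i)})}\lesssim2^{l/2}\lambda^{\frac{d-1}2}.
\end{equation}
For $i=0$ this is Plancherel's theorem. For $i\ge1$, use Plancherel's theorem in the variables $y_h$, $h\ne0,i$, whose dual variables range over a set of measure $O(2^l\lambda^{d-n-1})$. Then apply \eqref{hormander} to $F(\xi_i)=e^{-iy_i\cdot\xi_i}\one_{\{|\xi_i|\le2\lambda\}}$.

If $l\ge1$, the substitution $\Xi=\lambda\tau(\pm2^l/\lambda,v)$ gives $K=(2\pi)^{-d}2^l\lambda^{d-1}F(\pm2^lt)$, where $F$ is now as in Lemma \ref{lem_RH} with
\[
P(v)=\Phi\big(x,(\pm2^l/\lambda,v)\big)-Y''\cdot v,\qquad
a(\tau,v)=\tau^{d-1}\psi(\tau)\,a_k\big(x,\lambda\tau(\pm2^l/\lambda,v)\big),\quad\tau>0 .
\]
On the support of $a$ we have $1/4\le|(2^l/\lambda,v)|\le4$. After cutting $P$ off outside a neighborhood of this region, all derivatives of $P$ and $a$ are bounded uniformly in $k,l,x,Y''$. Thus Lemma \ref{lem_RH} yields
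\[
\|K\|_{L^1_t}\lesssim\lambda^\eps2^{-l/2}\|K\|_{L^2_t(\R)}+\lambda^{-A}.
\]
This also holds for $l=0$, since $|t|\le R$ on the left. We take the $L^2_z$ norm, use \eqref{pieceL2}, and sum over the pieces. As $\eps$ is arbitrary, \eqref{mixed} follows.
\end{proof}

\subsection{Nearly critical values}

The first part of the next lemma is a case of Yomdin's quantitative Sard theorem \cite{Yomdin}. We include the short proof.

\begin{lem}\label{lem_Sard}
Let $G\in C^\infty(\R^l)$ be real with bounded derivatives, and let $Q=[-4,4]^l$ and $0<\delta\le1$.
\begin{enumerate}
\item If $\kappa\ge\delta$, then $G(\{v\in Q:|\nabla G(v)|\le\kappa\})$ is covered by $C\delta^{-\eps}$ intervals of length $\kappa$.
\item If $l=1$, $\kappa>0$, and $w\in\R$, then
\[
|\{v\in Q:|G(v)-w|\le\delta,\ |G'(v)|\ge\kappa\}|\le C\delta^{1-\eps}/\kappa .
\]
\end{enumerate}
Here $C$ depends only on $l$, $\eps$, and bounds for finitely many derivatives of $G$.
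\end{lem}

\begin{proof}
Part (2) is trivial for $\kappa<\delta$, so let $\kappa\ge\delta$. Divide $Q$ into $O(\delta^{-\eps})$ cubes on each of which $|G-\Pi|+|\nabla(G-\Pi)|\le\delta/2$ for a Taylor polynomial $\Pi$ of degree depending only on $l$ and $\eps$. We work on one such cube.

For (2), the set $\{|\Pi-w|\le2\delta,\ |\Pi'|\ge\kappa/2\}$ consists of $O(1)$ intervals, each of length at most $8\delta/\kappa$.

For (1), let $E$ be the image under $\Pi$ of the part of the cube where $|\nabla\Pi|\le2\kappa$. By (F3), for $s\in E$ we can choose a point $v(s)$ in this part with $\Pi(v(s))=s$, definably in $s$ and in all the parameters. By (F2), $E$ consists of $O(1)$ points and intervals, and on each interval the coordinates of $v$ are $C^1$ and monotone. Hence $\int_E|v'|\lesssim1$. Differentiating $\Pi(v(s))=s$ gives $1\le2\kappa|v'(s)|$, so $|E|\lesssim\kappa$. The $\delta$-neighborhood of $E$ is therefore covered by $O(1)$ intervals of length $\kappa$.
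\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{prf_main}

\subsection{Case $m<m_c$}

It suffices to prove that
\begin{equation}\label{single}
\|T_k(f_1,\dots,f_N)\|_r\lesssim\lambda^{-m_c+\eps}\prod_{j=1}^N\|f_j\|_{h^{p_j}} .
\end{equation}
Put $B_0=\min\{B_+,B_-,1/2\}$, and let $\mathbf e_0,\dots,\mathbf e_N$ be the standard basis of $\R^{N+1}$. Define
\[
(\beta_0,\dots,\beta_N)=\sum_{i=0}^N\sum_{j=1}^Nw_{ij}\,\frac{\mathbf e_i-\mathbf e_j}2,\qquad
w_{ij}=2B_0\,\frac{(b_i)_+}{B_+}\,\frac{(b_j)_-}{B_-},
\]
with $w_{ij}=0$ if $B_0=0$. Then $w_{jj}=0$ and $\sum w_{ij}=2B_0\le1$. Each $\beta_j$ lies between $0$ and $b_j$, we have $\beta_0\ge0$, and $\sum_{b_j>0}(b_j-\beta_j)=B_+-B_0$. Set $1/q_j=1/2+\beta_j$. Multilinear Riesz--Thorin interpolation between \eqref{L2} and the estimates of Proposition \ref{prop_key} gives
\[
\|T_k(f_1,\dots,f_N)\|_{q_0'}\lesssim\lambda^{\frac{d-n}2+(n-1)B_0+\eps}\prod_{j=1}^N\|f_j\|_{q_j}.
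\]

We now pass to the exponents $p_j$ and $r$. For the indices $j\ge0$ with $b_j\le0$ this costs nothing, by Remark \ref{rem_local}. If $j\ge1$ and $b_j>0$, replacing $f_j$ by $\varphi_{k+1}(D)f_j$ does not change $T_k$, and
\[
\|\varphi_{k+1}(D)f_j\|_{q_j}\lesssim\lambda^{n(b_j-\beta_j)}\|f_j\|_{h^{p_j}}.
\]
If $b_0>0$, we use the rescaled Sobolev inequality
\[
\|u\|_r\lesssim\lambda^{n(b_0-\beta_0)}\sum_{|\alpha|\le n}\lambda^{-|\alpha|}\|\partial^\alpha u\|_{q_0'}
\]
and note that $\lambda^{-|\alpha|}\partial_x^\alpha T_k$ has the same form as $T_k$. The total exponent of $\lambda$ is
\[
\frac{d-n}2+(n-1)B_0+n(B_+-B_0)+\eps=-m_c+\eps .
\]
This proves \eqref{single}, and with it part (1).

\subsection{An endpoint estimate with target $L^2$}\label{sub_L2}

Let $0<p_j\le2$ for all $j$, and let $m=-(d-n)/2-n\sum_{j\ge1}b_j$. We show that $T$ maps $h^{p_1}\times\dots\times h^{p_N}$ to $L^2$.

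Put $f_{j,l}=\psi_l(D)f_j$ and $\alpha_j(l)=2^{-lnb_j}\|f_{j,l}\|_2$. By \eqref{jawerth} or Plancherel's theorem, $\|\alpha_j\|_{\ell^2}\lesssim\|f_j\|_{h^{p_j}}$. By symmetry, it suffices to sum $T(f_{1,l_1},\dots,f_{N,l_N})$ over the indices with $l_1=\max l_j$. Only the $T_k$ with $|k-l_1|\le C$ contribute, so \eqref{hormander} gives
\begin{align*}
\|T(f_{1,l_1},\dots,f_{N,l_N})\|_2
&\lesssim2^{l_1m}\|f_{1,l_1}\|_2\prod_{j\ge2}\|\widehat{f_{j,l_j}}\|_1\\
&\lesssim\alpha_1(l_1)\prod_{j\ge2}2^{-\frac n2(l_1-l_j)}\alpha_j(l_j).
\end{align*}
Summing over $l_2,\dots,l_N\le l_1$ leaves a product of $N$ sequences in $\ell^2$. It is summable in $l_1$ because $N\ge2$.

\subsection{Case $m=m_c$ and $r\ge1$}

Let $\Lambda=\sum2^{km}\Lambda_k$. For $0\le i\le N$ and $1\le q\le2$ we have
\begin{equation}\label{banach}
|\Lambda|\lesssim\|f_i\|_{h^q}\prod_{j\ne i}\|f_j\|_{q'}\qquad\text{if}\quad m=-\frac{d-n}2-(n-1)\Big(\frac1q-\frac12\Big).
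\end{equation}
Indeed, the case $q=1$ follows from Proposition \ref{prop_L1}, and the case $q=2$ from Subsection \ref{sub_L2}. Both bounds persist when the terms $\Lambda_k$ are multiplied by numbers of modulus one. The other cases follow by complex interpolation of the analytic family $\sum2^{kz}\Lambda_k$.

Put $p_0=r'$, so that $\sum_{j=0}^N1/p_j=1$. If all $p_j\ge2$, then $m_c=-(d-n)/2$, and we take $q=2$. Otherwise exactly one exponent $p_i$ is less than $2$, and all the others are at least $p_i'$. Then $B_+=b_i\le\min\{B_-,1/2\}$, so $m_c$ is the order in \eqref{banach} with $q=p_i$. In both cases Remark \ref{rem_local} and duality give the conclusion.

\subsection{Case $m=m_c$, $N=2$, and $r<1$}

We may assume that $p_1\le p_2$, so that $p_1<2$. If $p_2\le2$, Subsection \ref{sub_L2} applies. Let $p_2>2$. Then $B_+=b_1$ and $B_-=-b_2<b_1$, so
\[
m_c=-\frac n2-nb_1-b_2 .
\]
As $T(f_1,f_2)$ is supported in $\calB$, it is enough to bound its $L^1$ norm.

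Suppose first that $p_1\le1$, and put $q=p_2'$. Then $1\le q<2$ and $p_1<q$. By \eqref{L2}, Proposition \ref{prop_L1}, and interpolation, $T_k$ maps $L^q\times L^{p_2}$ to $L^q$ with norm $O(\lambda^{n/2-(n-1)b_2})$. Thus
\[
2^{km_c}\|T_k(f_1,f_2)\|_q\lesssim2^{-kn(1/p_1-1/q)}\|\varphi_{k+1}(D)f_1\|_q\|f_2\|_{p_2}.
\]
Since $p_1\le1$, the sum over $k$ is $O(\|f_1\|_{h^{p_1}}\|f_2\|_{p_2})$ by \eqref{jawerth}.

If $1<p_1<2$, put $\theta=2b_1$ and define $\tilde p\in(2,\infty)$ by $1/\tilde p-1/2=b_2/\theta$. We have the $L^2\times L^2\to L^1$ estimate at order $-n/2$ and the $h^1\times L^{\tilde p}\to L^1$ estimate at order $-n-b_2/\theta$. Interpolation with parameter $\theta$ gives the $L^{p_1}\times L^{p_2}\to L^1$ estimate at order $m_c$. Theorem \ref{thm_main} is proved.

\section{Boundedness of Fourier multipliers}\label{prf_mult}

Here we prove the positive part of Theorem \ref{thm_mult}. Thus $N=2$, $\Phi=x\cdot(\xi+\eta)+\phi(\xi,\eta)$, and $\sigma$ does not depend on $x$. For $\chi\in C_0^\infty(\R^n)$, the operator $\chi T$ satisfies Definition \ref{def_FIO}.

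\subsection{Reductions}

Call a kernel \emph{negligible} if it is $O((1+|x-y_1|+|x-y_2|)^{-2n-1})$. The associated operator is dominated by a product of two convolutions with $(1+|x|)^{-n-1/2}$, so it maps $L^p\times L^q$ to $L^r$. By Section \ref{kernels} and translation invariance, the low frequency part of $T$ is negligible, and so is the part of the kernel where $|x-y_1|+|x-y_2|$ is large.

Take $\chi\in C_0^\infty$ equal to $1$ on a large ball, and put $\chi_\nu=\chi(\cdot-\nu)$ and $Q_\nu=\nu+[0,1]^n$ for $\nu\in\Z^n$. On $Q_\nu$, the function $T(f,g)$ equals $T(\chi_\nu f,\chi_\nu g)$ up to a negligible term. The sequence $\|\chi_\nu f\|_{h^p}$ has $\ell^p$ norm $O(\|f\|_{h^p})$; for $p=1$ one checks this on atoms. By H\"older's inequality in $\nu$, an estimate in $L^r(Q_0)$ therefore implies the global one. Similarly, uniform $bmo$ bounds for $\chi_\nu T(f,g)$ give a $bmo$ bound for $T(f,g)$.

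If $r\ge1$, then $m_*=m_c$, and Theorem \ref{thm_main} finishes the proof. If $r<1$, it suffices to show that
\begin{equation}\label{mult_single}
\|T_k(f,g)\|_{L^r(Q_0)}\lesssim\lambda^{-m_*+\eps}\|f\|_p\|g\|_q .
\end{equation}
In the coordinates $(1/p,1/q)$, the region $r\le1$ consists of the square $[1/2,1]^2$ and two triangles, and $m_*$ is affine on each. The multilinear Riesz--Thorin theorem allows target exponents below $1$ \cite[Section 7.2]{Grafakos}. By symmetry, we need only treat
\[
(p,q)=(2,2),\ (1,\infty),\ (1,2),\ (1,1),\qquad\text{where}\quad-m_*=\frac n2,\ n-\frac12,\ n-\frac12,\ \frac{3n}2-1 .
\]

The first two cases follow from \eqref{L2} and Proposition \ref{prop_L1}. In the third, we may assume by \eqref{tail} that $g$ is supported in a fixed ball. We have $\int T_k(f,g)\,h=\int T_k'(f,h)\,g$, where $T_k'$ has the multiplier $(e^{i\phi}a_k)(\xi,-\xi-\eta)$. This is a sum of boundedly many dyadic pieces of an operator of the same kind as $T$. Proposition \ref{prop_key}, applied to $\chi T_k'$, gives
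\[
\Big|\int T_k(f,g)\,h\Big|\lesssim\lambda^{n-\frac12+\eps}\|f\|_1\|h\|_\infty\|g\|_2,
\]
which implies \eqref{mult_single}. The remaining case is the following proposition.

\subsection{Boundedness in $L^1\times L^1\to L^{1/2}$}

\begin{prop}\label{prop_half}
We have $\|T_k(f,g)\|_{1/2}\lesssim\lambda^{3n/2-1+\eps}\|f\|_1\|g\|_1$.
\end{prop}

\begin{proof}
Put $\delta=\lambda^{-1/2+\eps}$, and write $X\lessapprox X'$ for $X\lesssim\lambda^{C\eps}X'$ with $C=C(n)$. In the variables $\omega=(\zeta,\eta)$, where $\zeta=\xi+\eta$, set
\[
\tilde\phi(\zeta,\eta)=\phi(\zeta-\eta,\eta),\qquad U=-\nabla_\zeta\tilde\phi,\qquad W=-\nabla_\eta\tilde\phi .
\]
Then $T_k(f,g)(x)=\iint K(x-y,y-z)f(y)g(z)\,dy\,dz$, with
\[
K(u,w)=\frac1{(2\pi)^{2n}}\int e^{i(u\cdot\zeta+w\cdot\eta+\tilde\phi(\omega))}a_k(\zeta-\eta,\eta)\,d\omega .
\]
Let $\Omega=\{1\le|\omega|\le2\}$. For $\omega\in\Omega$, let $E_\omega$ be the set of $(u,w)$ such that
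\[
|u-U(\omega)|\le\delta,\qquad|w-W(\omega)|\le\delta,\qquad|u\cdot\zeta+w\cdot\eta+\tilde\phi(\omega)|\le2\delta^2 .
\]
By Lemma \ref{lem_plate} and homogeneity, $|K|\lesssim\lambda^{2n}\int_\Omega\one_{E_\omega}\,d\omega$ up to a negligible kernel. To apply Lemma \ref{lem_Sard}, we cut $U$ and $W$ off smoothly outside a neighborhood of $\Omega$.

Split $\Omega$ into the set $\Omega_\delta$ where $|\nabla W|\le\delta$ and the sets $\Omega_\kappa$ where $\kappa/2<|\nabla W|\le\kappa$, for $\kappa=2\delta,4\delta,\dots$. Only $O(\log\lambda)$ values $\kappa\lesssim1$ occur. It is thus enough to estimate the positive operator $S$ with kernel
\[
L(u,w)=\lambda^{2n}\int_{\Omega_\kappa}\one_{E_\omega}(u,w)\,d\omega
\]
for one fixed $\kappa$, acting on $f,g\ge0$.

\medskip
\noindent\textit{Step 1: an $L^1$ estimate.} We show that
\begin{equation}\label{stepone}
\|S(f,g)\|_1\lessapprox\kappa^{-1}\lambda^{\frac{3n}2-1}\|f\|_1\|g\|_1 .
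\end{equation}
For fixed $w$ and $\omega$, the set of $u$ with $(u,w)\in E_\omega$ has measure $O(\delta^{n+1}/(\delta+|\zeta|))$. Hence
\[
\int L(u,w)\,du\lesssim\lambda^{2n}\delta^{n+1}\int_{\Omega_\kappa\cap\{|W-w|\le\delta\}}\frac{d\omega}{\delta+|\zeta|}.
\]
We claim that the last integral is $\lessapprox\delta/\kappa$. For $\kappa=\delta$ this holds because $n\ge2$. For $\kappa>\delta$, at each point of $\Omega_\kappa$ some entry of $\nabla W$ satisfies $|\partial W_a/\partial\omega_b|\gtrsim\kappa$. Consider the part where this holds for given $a$ and $b$. Since $n\ge2$, there is a coordinate $\zeta_c$ other than $\omega_b$. We use $|\zeta|\ge|\zeta_c|$ and integrate first in $\omega_b$. By Lemma \ref{lem_Sard} (2), this gives a factor $\lessapprox\delta/\kappa$. The remaining integral of $(\delta+|\zeta_c|)^{-1}$ is $O(\log\lambda)$. The claim follows, and so does \eqref{stepone}, because $\lambda^{2n}\delta^{n+2}\lessapprox\lambda^{3n/2-1}$.

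\medskip
\noindent\textit{Step 2: the images of $\Omega_\kappa$.} Applying Lemma \ref{lem_Sard} (1) to each component of $W$, we find that
\begin{equation}\label{coverW}
W(\Omega_\kappa)\ \text{is covered by}\ \lessapprox1\ \text{balls of radius }\kappa .
\end{equation}
We next show that
\begin{equation}\label{coverU}
U(\Omega_\kappa)\ \text{is covered by}\ \lessapprox\kappa^{1-n}\ \text{balls of radius }\kappa .
\end{equation}
The matrix $\partial_\eta U$ is the transpose of $\partial_\zeta W$, and $U$ is homogeneous of degree zero. So on $\Omega_\kappa$ we have
\[
|\nabla_\eta U|\lesssim\kappa,\qquad|(\zeta\cdot\nabla_\zeta)U|=|(\eta\cdot\nabla_\eta)U|\lesssim\kappa .
\]
Given $(\zeta,\eta)\in\Omega_\kappa$, let $\gamma$ be the smallest of the numbers $\delta,2\delta,4\delta,\dots$ with $\gamma\ge|\zeta|$. Write $\zeta=\gamma t\theta$ with $|\theta|=1$ and $0\le t\le1$. Either $t>1/2$ or $\gamma=\delta\le\kappa$. In both cases, the function $G_{\gamma,\theta}(t,\eta)=U(\gamma t\theta,\eta)$ has gradient $O(\kappa)$ at this point.

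Moving $\theta$ to the nearest point of a $\kappa$-net in $S^{n-1}$ changes $G_{\gamma,\theta}$ and its gradient by $O(\kappa)$. This leaves $\lessapprox\kappa^{1-n}$ functions $G_{\gamma,\theta}$, whose derivatives are uniformly bounded. Lemma \ref{lem_Sard} (1), applied to their components, gives \eqref{coverU}.

\medskip
\noindent\textit{Step 3: localization.} We conclude by the localization argument of Kenig and Stein \cite{KS}, used at scale $\kappa$. Tile $\R^n$ by cubes $Q$ of side $\kappa$, and let $Q^*$ be the $\delta$-neighborhood of $Q-W(\Omega_\kappa)$. Then $S(f\one_Q,g)=S(f\one_Q,g\one_{Q^*})$, and $\sum_Q\one_{Q^*}\lessapprox1$ by \eqref{coverW}. The function $S(f\one_Q,g)$ is supported in the $\delta$-neighborhood of $Q+U(\Omega_\kappa)$, which has measure $\lessapprox\kappa$ by \eqref{coverU}. By \eqref{stepone} and two applications of the Cauchy--Schwarz inequality,
\begin{align*}
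\int S(f,g)^{1/2}
&\lessapprox\sum_Q\kappa^{1/2}\|S(f\one_Q,g\one_{Q^*})\|_1^{1/2}\\
&\lessapprox\lambda^{\frac12(\frac{3n}2-1)}\sum_Q\|f\one_Q\|_1^{1/2}\|g\one_{Q^*}\|_1^{1/2}
\lessapprox\big(\lambda^{\frac{3n}2-1}\|f\|_1\|g\|_1\big)^{1/2}.
\end{align*}
Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Necessary conditions on $m$}\label{necessary}

We prove Theorem \ref{thm_nec} and the last assertion of Theorem \ref{thm_mult}. In Theorem \ref{thm_nec} (1) we may assume that $r<\infty$. Indeed, for functions supported in a fixed ball, the $BMO$ norm controls every $L^r$ norm with $r<\infty$, and $m_c$ is continuous in $1/r$.

We write points of the frequency space $\R^n$ as $\xi=(\tau,\xi')\in\R\times\R^{n-1}$. Let $0\not\equiv\theta\in C_0^\infty(\R^n\setminus\{0\})$, let $h$ be real and smooth near its support, and define
\begin{equation}\label{test}
\widehat u(\xi)=e^{-i\lambda h(\xi/\lambda)}\theta(\xi/\lambda),\qquad\lambda\gg1 .
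\end{equation}
We use four kinds of $h$, each with an associated set $\Sigma\subset\R^n$ of codimension $\nu$:
\[
\begin{array}{c|cccc}
h&\ \det\operatorname{Hess}h\ne0\ &|\xi|&\tau\log\tau&0\\ \hline
\Sigma&\R^n&\ \{|x|=1\}\ &\ \R\times\{0\}\ &\ \{0\}\ \\
\nu&0&1&n-1&n
\end{array}
\]
In each case, stationary phase and integration by parts give the familiar bound
\[
|u(x)|\lesssim\lambda^{\frac{n+\nu}2}(1+|x|)^{-A}\big(1+\lambda\dist(x,\Sigma)\big)^{-A}.
\]
This is the upper estimate in
\begin{equation}\label{norms}
\|u\|_{H^p}\approx\|u\|_p\approx\lambda^{\frac n2-\nu(\frac1p-\frac12)},\qquad0<p\le\infty .
\end{equation}
The lower estimate follows from the upper ones, H\"older's inequality, and $\|u\|_2\approx\lambda^{n/2}$. For the same reason it holds for the norm over a large fixed ball. The first equivalence holds because $\widehat u$ is supported where $|\xi|\approx\lambda$.

In each example we choose a point $\Xi^0=(\xi_1^0,\dots,\xi_N^0)$ with all $\xi_j^0\ne0$, and bump functions $\theta_j\ge0$ with small supports and $\theta_j(\xi_j^0)>0$. We specify $\Phi$ in a conic neighborhood of $\Xi^0$ and extend it by a homogeneous cutoff. The symbol is supported in this neighborhood. It equals $\chi(x)|\Xi|^m$ for large $\Xi$ in a smaller one, where $\chi\in C_0^\infty$. If $f_j$ is given by \eqref{test} with $h_j$ and $\theta_j$, then
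\begin{equation}\label{Ttest}
T(f_1,\dots,f_N)(x)=\frac{\lambda^{m+d}}{(2\pi)^d}\,\chi(x)\int e^{i\lambda(\Phi(x,\Xi)-\sum h_j(\xi_j))}\Theta(\Xi)\,d\Xi,
\end{equation}
where $\Theta(\Xi)=|\Xi|^m\prod\theta_j(\xi_j)\ge0$. We put $\zeta=\xi_1+\dots+\xi_N$ and $e=(1,0,\dots,0)\in\R^n$.

\subsection{The condition $m\le-(d-n)/2-nB_++B_+$}\label{ex1}

Take $\xi_j^0=e$ for all $j$, and let $\chi=1$ on a large ball. For $0\le j\le N$, put $\epsilon_j=0$ if $b_j>0$ and $\epsilon_j=1$ otherwise, and define
\[
h_j(\xi)=\tau\log\tau+\epsilon_j\frac{|\xi'|^2}{2\tau},\qquad
\Phi(x,\Xi)=x\cdot\zeta+\sum_{j=1}^Nh_j(\xi_j)-h_0(\zeta).
\]
We have $h_j(t\xi)=th_j(\xi)+(t\log t)\tau$. The extra terms cancel in the sum, so $\Phi$ is homogeneous of degree one. (For $N=2$, the logarithmic part of this phase corresponds to the curve $e^u+e^v=1$. Curves of this kind also occur as a degenerate case in the work of Christ and Zhou \cite{CZ}.)

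If $\epsilon_j=1$, then $\det\operatorname{Hess}h_j=\tau^{-n}$. So \eqref{norms} gives $\|f_j\|_{H^{p_j}}\approx\lambda^{n/2-(n-1)(b_j)_+}$ in both cases. By \eqref{Ttest},
\[
T(f_1,\dots,f_N)=c\,\lambda^{m+d-n}\chi\,u_0,
\]
where $u_0$ is given by \eqref{test} with $h=h_0$, and with $\theta$ the pushforward of $\Theta$ under $\Xi\mapsto\zeta$. We have $\|\chi u_0\|_r\approx\lambda^{n/2+(n-1)(b_0)_+}$. Letting $\lambda\to\infty$, we see that boundedness forces $m\le-(d-n)/2-(n-1)B_+$.

Without the factor $\chi$, this operator is a Fourier multiplier. For $N=2$ the condition reads $m\le m_*$. Since also $\|u_0\|_{BMO}\gtrsim\|u_0\|_\infty$, the proof of Theorem \ref{thm_mult} is complete.

\subsection{The condition $m\le-(d-n)/2-nB_++B_-$}\label{ex2}

Take $\xi_1^0=-(N-1)e$ and $\xi_j^0=e$ for $j\ge2$, so that $\zeta=0$ at $\Xi^0$. Let $\chi$ have small support and equal $1$ near the origin. With $\tau_N$ the first coordinate of $\xi_N$, put
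\[
\Phi_0(x,\Xi)=
\begin{cases}
x\cdot\zeta&\text{if }r>2,\\
|\zeta+\tau_Nx|^2/(2\tau_N)&\text{if }r\le2 .
\end{cases}
\]
At $x=0$, each $\partial_x\partial_{\xi_j}\Phi_0$ is the identity matrix. This remains true when a function of $\Xi$ is added.

Let $I=\{j\ge1:b_j<0\}$. We take
\[
\Phi=\Phi_0+\sum_{j\in I}|\xi_j|,\qquad h_j=|\xi|\quad(j\in I),\qquad h_j=0\quad(j\notin I).
\]
The integral in \eqref{Ttest} is then $\int e^{i\lambda\Phi_0}\Theta\,d\Xi$. If $r>2$, its modulus is $\gtrsim1$ for $|x|\le c/\lambda$. If $r\le2$, stationary phase in $\xi_1$ shows that its modulus is $\gtrsim\lambda^{-n/2}$ for $|x|\le c$, because the critical value is $0$ for all $\xi_2,\dots,\xi_N$. In both cases,
\begin{equation}\label{lower2}
\|T(f_1,\dots,f_N)\|_r\gtrsim\lambda^{m+d-\frac n2+n(b_0)_+}.
\end{equation}
By \eqref{norms}, $\prod\|f_j\|_{H^{p_j}}\approx\lambda^{d/2-n\sum_{j\ge1}(b_j)_++B_-}$. The stated condition follows.

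\subsection{The condition $m\le-(d-n)/2-nB_++1/2$}

We keep $\Phi_0$, $\chi$, and $I$. If $I$ is empty, then $B_-=0$ and the previous condition is stronger. Otherwise put $\Xi_I=(\xi_j)_{j\in I}$, and multiply $\Xi^0$ by a positive number so that $|\Xi_I^0|=1$. We take
\[
\Phi=\Phi_0+|\Xi_I|,\qquad h_j=|\xi|^2/2\quad(j\in I),\qquad h_j=0\quad(j\notin I).
\]
Then $\Phi-\sum h_j=\Phi_0-\frac12(|\Xi_I|-1)^2+\frac12$.

For small $x$, the $n$ components of $(\zeta+\tau_Nx)/\sqrt{\tau_N}$ and the function $|\Xi_I|-1$ are part of a coordinate system near $\Xi^0$. Indeed, at $(0,\Xi^0)$ the first $n$ have independent differentials and vanishing radial derivatives, while the last has a nonzero radial derivative. If $r\le2$, we apply stationary phase in these $n+1$ coordinates. If $r>2$ and $|x|\le c/\lambda$, we apply it in the last coordinate only, with $e^{i\lambda x\cdot\zeta}$ in the amplitude.

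The critical value is constant, so we obtain \eqref{lower2} with an extra factor $\lambda^{-1/2}$. This time $\prod\|f_j\|_{H^{p_j}}\approx\lambda^{d/2-n\sum_{j\ge1}(b_j)_+}$, and the stated condition follows. The three conditions together say that $m\le m_c$. This proves Theorem \ref{thm_nec} (1).

\subsection{Failure at the critical order}

Let $N=3$ and $(p_1,p_2,p_3,r)=(1,2,\infty,2/3)$, and let $m=m_c=-(3n-1)/2$. We use $\Xi^0$, $\chi$, and $\Phi_0$ from Subsection \ref{ex2}.

For $k\in\N$, put $s_k=(2k)^{-1/2}$ and $J_k=[(2k+1)^{-1/2},s_k]$. Choose a smooth function $g$ on $\R$ whose derivative is nonnegative and vanishes exactly on the closed set $\{0\}\cup\bigcup_kJ_k$. The values $g_k=g(s_k)$ are distinct, and $\{g=g_k\}=J_k$. Define
\[
\Phi=\Phi_0+\frac{|\xi_3'|^2}{2\tau_3}+\tau_3\,g(s),\qquad s=\log(\tau_2/\tau_3).
\]
Fix a large integer $L$, put $M=L^{3/2}$, and set
\begin{gather*}
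\widehat{f_1}(\xi)=\theta_1(\xi/\lambda),\qquad\widehat{f_2}(\xi)=(\tau/\lambda)^{iM}\theta_2(\xi/\lambda),\\
\widehat{f_3}(\xi)=(\tau/\lambda)^{-iM}e^{-i|\xi'|^2/(2\tau)}\theta_3(\xi/\lambda)\sum_{k=L}^{2L}e^{-iMs_k}e^{-ig_k\tau}.
\end{gather*}
We let $\lambda\to\infty$ with $L$ fixed. The constants in $\lesssim$, $\gtrsim$, and $\approx$ below do not depend on $L$. Clearly $\|f_1\|_{H^1}\approx1$ and $\|f_2\|_2\approx\lambda^{n/2}$.

To estimate $f_3$, write $y=(y^1,y')$, substitute $\xi=\lambda\tau(1,v)$, and apply stationary phase in $v$. The modulus of the $k$th term of $f_3(y)$ is
\[
c\,\lambda^{\frac{n+1}2}\Big|H\big(\lambda(y^1+\tfrac12|y'|^2-g_k),\,y'\big)\Big|+O(\lambda^{\frac{n-1}2})
\]
uniformly in $y$, where $H(t,y')=\int e^{it\tau}\tau^{\frac{n-1}2-iM}\theta_3(\tau,\tau y')\,d\tau$. Van der Corput's lemma gives $|H|\lesssim M^{-1/2}$, and integration by parts gives $|H|\lesssim M/|t|$. Since the $g_k$ are distinct, for each $y$ all terms but at most one are $o(\lambda^{(n+1)/2})$, uniformly in $y$. Hence
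\begin{equation}\label{f3}
\limsup_{\lambda\to\infty}\lambda^{-\frac{n+1}2}\|f_3\|_\infty\lesssim M^{-1/2}=L^{-3/4}.
\end{equation}

For small $x$, stationary phase in $\xi_1$ gives
\[
|T(f_1,f_2,f_3)(x)|=c\,\lambda^{m+\frac{5n}2}\Big|\sum_{k=L}^{2L}\iint e^{i\lambda\tau_3(g(s)-g_k)}e^{iM(s-s_k)}\Theta_x\,d\xi_2\,d\xi_3+o(1)\Big|,
\]
where $\Theta_x=\tau_3^{n/2}\Theta(-\xi_2-\xi_3-\tau_3x,\xi_2,\xi_3)\ge0$. Note that $m+5n/2=n+1/2$. Use $(s,\tau_3,\xi_2',\xi_3')$ as coordinates. By the Riemann--Lebesgue lemma in $\tau_3$ and dominated convergence, the part $s\notin J_k$ of the $k$th integral tends to $0$.

On the part $s\in J_k$, the first exponential equals $1$ and $M|s-s_k|\le1$. Moreover $|J_k|\approx L^{-3/2}$, and $\Theta_x\gtrsim1$ near $(e,e)$, where $s=0$. Taking real parts, we obtain
\[
\lim_{\lambda\to\infty}\lambda^{-n-\frac12}|T(f_1,f_2,f_3)(x)|\gtrsim L\cdot L^{-3/2},\qquad|x|\le c,
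\]
with $c$ independent of $L$. By Fatou's lemma and \eqref{f3}, the norm of $T$ from $H^1\times L^2\times L^\infty$ to $L^{2/3}$ is $\gtrsim L^{-1/2}L^{3/4}=L^{1/4}$. The operator does not depend on $L$, so it is unbounded. This proves Theorem \ref{thm_nec} (2).

\begin{rem}\label{rem_s}
If $\phi$ in Theorem \ref{thm_mult} is homogeneous of degree $s>0$ with $s\ne1$, the critical order is $-sn\mu$. The dilation $\Xi\mapsto\lambda^{1-s}\Xi$ turns the piece of the multiplier at frequency $\lambda$ into a function supported where $|\Xi|\approx\lambda^s$, all of whose derivatives are $O(\lambda^m)$. Miyachi and Tomita \cite{MT} proved that bilinear symbols of class $S^{-n\mu}_{0,0}$ give bounded operators from $H^p\times H^q$ to $X_r$. So this piece has norm $O(\lambda^{m+sn\mu})$, and $m<-sn\mu$ is sufficient.

Conversely, repeat Subsection \ref{ex1} with $h_j=\epsilon_j|\xi|^s$, and with $\lambda^sh$ in place of $\lambda h$ in \eqref{test}. By \cite[Proposition 3.1]{KMST}, the $L^p$ norms are now comparable to $\lambda^{n/2+n(s\epsilon_j-1)(1/p-1/2)}$. This gives $m\le-sn\sum_{j=0}^2(b_j)_-=-sn\mu$.
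\end{rem}

\end{document}
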